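# A short proof that Gromov–Thurston manifolds are strictly convex projective

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kapovich's theorem that Gromov–Thurston manifolds carry strictly convex real projective structures. An explicit plane polygon lets us assemble wedges of hyperboloids into a $C^1$ hypersurface. This hypersurface supplies the projective charts, and a one-line energy identity on it gives convexity. The proof works for any even number $2k\ge 6$ of pieces, whether the cone angle is smaller or larger than $2\pi$.

## 1. Introduction

An open set $\Omega\subset\mathbb{RP}^n$ is *properly convex* if it is bounded and convex in some affine chart. It is *strictly convex* if, in addition, $\partial\Omega$ contains no segment. A properly (or strictly) convex projective structure on a manifold identifies it with $\Omega/\Gamma$, where $\Omega$ is such a set and $\Gamma\subset PGL(n+1,\mathbb R)$ acts freely and properly on $\Omega$.

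Fix $n\ge2$ and $0<\alpha<\pi/2$. An *$\alpha$-block* is a compact connected hyperbolic $n$-manifold with corners $O$, with $\partial O=W_0\cup W_1$ and $V=W_0\cap W_1\neq\emptyset$, such that $(O,W_0,W_1)$ is locally isometric to a wedge of dihedral angle $\alpha$ in $\mathbb H^n$ together with its two faces. The sets $W_0,W_1,V$ may be disconnected.

Take copies $O_j$ of $O$, for $j\in\mathbb Z/2k$, and glue $O_{j-1}$ to $O_j$ by the identity of $W_{j\bmod 2}$. The result is a closed manifold $M_k$. We call the $O_j$ its *pieces*, the sets $O_{j-1}\cap O_j$ its *walls*, and $V$ its *axis*. It has a piecewise hyperbolic path metric with cone angle $2k\alpha$ along the axis.

Gromov and Thurston [GT] obtain blocks with $\alpha=\pi/m$ as fundamental domains of dihedral groups of order $2m$ acting on closed hyperbolic manifolds. For $n\ge4$, suitable $M_k$ then admit negatively curved metrics but no hyperbolic metric.

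**Theorem.** *For every $\alpha$-block and every $k\ge3$, the manifold $M_k$ admits a strictly convex projective structure.*

The bound on $k$ is sharp in this generality: if $O$ is a quadrilateral, then $M_2$ is a torus.

### Previous results

The "Gromov–Thurston examples" in Kapovich's paper [K] are the manifolds $M_{m-1}$ with $\alpha=\pi/m$, where $n\ge4$ and $m$ is large enough for $M_{m-1}$ to be negatively curved. He constructs a properly convex structure on $M_{m-1}$ when $m\ge8$ is divisible by $4$ and $O$ has a symmetry exchanging $W_0$ and $W_1$ [K, Theorem 7.1]. He then deduces strict convexity from the following result.

**Benoist's theorem** [B, Theorem 1.1]. *If $\Omega/\Gamma$ is a closed properly convex manifold, then $\Omega$ is strictly convex if and only if $\Gamma$ is Gromov-hyperbolic.*

Kapovich builds the structure by projective bending, in the sense of Johnson and Millson [JM], after solving a problem on products of four matrices. The hardest step is a convexity theorem for tessellations by cones with infinitely many faces. Its proof uses small cancellation theory and an induction on galleries.

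Later convexity theorems for gluings, due to Lee [L] and to Blayac and Viaggi [BV, §5], also analyse the tessellation of the universal cover. The paper [BV] uses blocks like ours, with alternating bending parameters, to build examples that are not strictly convex. For cone angle greater than $2\pi$, Monclair, Schlenker and Tholozan [MST] construct anti-de Sitter structures on $M_k\times\mathbb R$. Kapovich mentions the case $k=m+1$ as more complicated and does not treat it. I know of no earlier proof that the Gromov–Thurston manifolds of cone angle greater than $2\pi$ are convex projective.

### What is new

Our structure is also a bending. There are two simplifications.

1. The matrix problem is replaced by a collinearity condition on a polygon, which we solve explicitly (§2).
2. The hyperboloids of adjacent bent pieces are tangent along their common wall (§3). This provides a $C^1$ potential to which the Hessian-metric argument of Koszul and Shima–Yagi applies [Ko, SY]; see also [CLT, §3]. We give that short argument in full (§4). It uses nothing about the combinatorics of the tessellation.

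Sections 2–4 prove proper convexity. They give Kapovich's theorem by the same final appeal to Benoist's theorem, without his divisibility and symmetry assumptions.

Section 5 is not needed for Kapovich's theorem. It proves strict convexity directly, so the theorem above depends neither on Benoist's theorem nor on the existence of a negatively curved metric.

Throughout, $M=M_k$ and $c=\cos\alpha\in(0,1)$.

## 2. A polygon

**Lemma 1.** *There are nonzero vectors $v_j\in\mathbb R^2$, for $j\in\mathbb Z/2k$, going once around the origin in angular steps lying in $(0,\pi)$, such that*
$$v_{j-1},\quad c\,v_j,\quad v_{j+1}\qquad\text{are collinear for every } j. \tag{1}$$

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$ and put $\theta=\pi/k\le\pi/3$.

*Case $\alpha\le\theta$: two regular $k$-gons.* This case includes Kapovich's manifolds. Choose $\delta\in[0,\theta)$ with $c\cos\delta=\cos\theta$, and set
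$$v_j=\exp\big(i(j\theta+(-1)^j\delta/2)\big).$$
The angular steps are $\theta\pm\delta\in(0,\pi)$. A rotation takes the three points in (1) to $e^{-i\theta}$, $ce^{\pm i\delta}$, $e^{i\theta}$. All three have real part $\cos\theta$.

*Case $\alpha>\theta$: two half-turns of a spiral.* Choose $t>0$ with $c\cosh t=\cos\theta$, and put $z=e^{t+i\theta}$. Since
$$e^{-t}z+e^{t}z^{-1}=2\cos\theta=(e^{-t}+e^t)\,c,$$
the points $z^{-1},c,z$ lie on a line $L$, which crosses the real axis at $c$. Let $\sigma$ be the real-linear involution that fixes the real axis pointwise and reverses the direction of $L$. It exchanges the upper and lower half-planes and preserves every line parallel to $L$. Set
$$v_j=z^j,\qquad v_{-j}=\sigma(z^j)\qquad(0\le j\le k).$$
This is consistent because $z^0$ and $z^k$ are real. The vectors go once around the origin in steps less than $\pi$.

For $0<j<k$, the three points in (1) lie on $z^jL$. Applying $\sigma$ gives (1) for $-j$. For $j=0$ or $k$, the line $z^jL$ contains $cv_j$ and one of $v_{j\pm1}$. It is parallel to $L$, hence $\sigma$-invariant, so it contains the other too. ∎

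## 3. The projective structure

Let $S_j$ be the closed sector spanned by $v_j$ and $v_{j+1}$. Define a positive definite quadratic form $q_j$ on $\mathbb R^2$ by
$$q_j(av_j+bv_{j+1})=a^2+2c\,ab+b^2 .$$
Measured with $q_j$, the sector $S_j$ has angle $\alpha$. We use the same symbol for a quadratic form and its bilinear form.

The line in (1) misses the origin. So there is a linear form $\ell_j$ with $\ell_j(v_j)=1$ and $\ell_j(v_{j\pm1})=c$. Evaluating on the bases $(v_{j-1},v_j)$ and $(v_j,v_{j+1})$ gives
$$q_{j-1}(v_j,\cdot)=\ell_j=q_j(v_j,\cdot). \tag{2}$$

Write points of $\mathbb R^{n+1}=\mathbb R^2\times\mathbb R^{n-1}$ as $(x,y)$, and consider the Lorentzian forms
$$Q_j(x,y)=q_j(x)-y_0^2+y_1^2+\dots+y_{n-2}^2 .$$
Let $Q$ be the function equal to $Q_j$ on $S_j\times\mathbb R^{n-1}$. By (2), the values and differentials of adjacent forms agree where their domains meet. Hence **$Q$ is $C^1$**. Put
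$$\Sigma=\{Q=-1,\ y_0>0\},\qquad \Sigma_j=\Sigma\cap(S_j\times\mathbb R^{n-1}).$$

Each $\Sigma_j$ is a wedge of angle $\alpha$ in the hyperboloid model of $\mathbb H^n$ given by $Q_j$. The wedges $\Sigma_{j-1}$ and $\Sigma_j$ share a face, which lies in the hyperplane $P_j=\mathbb Rv_j\times\mathbb R^{n-1}$.

Identify $\Sigma_0$ with $\Sigma_j$ by the linear isometry that fixes $y$ and sends $\{v_0,v_1\}$ to $\{v_j,v_{j+1}\}$, preserving the parity of indices. This shows that $\Sigma$ is assembled from one wedge exactly as $M$ is assembled from $O$. Therefore the local isometries from $O$ to the wedge give an atlas of *charts* $h$ from open subsets of $M$ onto open subsets of $\Sigma$. Each chart matches $O_j$ with $\Sigma_j$, locally isometrically, for every $j$.

**Lemma 2.** *The transition maps of this atlas are locally restrictions of elements of $GL(n+1,\mathbb R)$.*

*Proof.* Consider a transition map near $u\in\Sigma$. On each wedge $\Sigma_j$ containing $u$, it is a hyperbolic isometry into $\Sigma_j$, so it agrees with some $A_j\in O(Q_j)$. It suffices to show that $A_{j-1}=A_j$ whenever $u\in\Sigma_{j-1}\cap\Sigma_j$.

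A neighbourhood of $u$ in this common face spans $P_j$. So $A_{j-1}$ and $A_j$ preserve $P_j$ and agree on it. By (2), the line $\ker\ell_j\times\{0\}$ is the orthogonal complement of $P_j$ for both $Q_{j-1}$ and $Q_j$. Each of the two maps therefore acts on this line by $\pm1$. The sign is $+$, because each preserves the side of $P_j$ containing its own wedge. Hence $A_{j-1}=A_j$. ∎

Radial projection $\Sigma\to\mathbb{RP}^n$ is an open embedding, so the charts define a projective structure on $M$. Continuing a chart along paths gives a map $\operatorname{dev}:\widetilde M\to\mathbb R^{n+1}$. Locally it is a chart followed by an invertible linear map. It is equivariant for a representation $\rho:\pi_1M\to GL(n+1,\mathbb R)$.

*Remark on smooth structures.* As usual in bending, the charts are only piecewise smooth for the standard smooth structure of $M$. The diffeomorphism type is nevertheless unchanged. Across the $j$th wall, the two smooth structures differ only by a reparametrization of the normal geodesics, which depends only on $j$. Undoing it near the walls gives a diffeomorphism outside a thin tube about $V$. In both structures the tube is a product $V\times(\text{disc})$, and near its boundary the diffeomorphism has the form $\mathrm{id}_V\times\psi$. Now extend $\psi$ over the two-dimensional disc.

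## 4. Convexity

Give $X=\widetilde M\times\mathbb R$ the product of the piecewise hyperbolic metric and the standard metric. Since $M$ is compact, closed balls in $X$ are compact. The map
$$D:X\to\mathbb R^{n+1}\setminus\{0\},\qquad D(p,s)=e^s\operatorname{dev}(p),$$
is a local homeomorphism, and we use it for local coordinates.

After a linear change of these coordinates, $s=\frac12\log(-Q)$. Thus $s$ is a $C^1$ function, and its differential $ds_a\in(\mathbb R^{n+1})^*$ depends continuously on $a\in X$.

Call a path $\gamma:[0,1]\to X$ a *segment* if $D\circ\gamma$ is affine.

**Lemma 3.** *Along a segment $\gamma$ from $a$ to $b$, the function $e^s$ is concave, and*
$$\int_0^1|\gamma'|^2\,dt=(ds_a-ds_b)\big(D(b)-D(a)\big). \tag{3}$$

*Proof.* A line meets each convex set $S_j\times\mathbb R^{n-1}$ in an interval. So $[0,1]$ splits into finitely many intervals, on each of which $\gamma$ is given in a chart by $e^{s(t)}u(t)$, with $u(t)$ in a single wedge $\Sigma_j$. There $(e^su)''=0$, that is,
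$$u''+2s'u'+(s''+s'^2)\,u=0 .$$
Take the $Q_j$-product with $u$. Since $Q_j(u,u)=-1$, $Q_j(u,u')=0$ and $Q_j(u,u'')=-|u'|^2$, we get
$$-s''=s'^2+|u'|^2=|\gamma'|^2 .$$
In particular $(e^s)''=-e^s|u'|^2\le0$. Because $s$ is $C^1$, the derivative $s'$ has no jumps between the intervals. Hence $e^s$ is concave on $[0,1]$, and $\int_0^1|\gamma'|^2\,dt=s'(0)-s'(1)$, which is (3). ∎

**Proposition 4.** *The projective structure on $M$ is properly convex.*

*Proof.* Fix $a\in X$, and let $Y$ be the set of endpoints of segments starting at $a$. It contains $a$. It is open, because a path that lifts through a local homeomorphism still lifts after a small perturbation.

To see that $Y$ is closed, let $\gamma_i$ be segments from $a$ to $b_i$, with $b_i\to b$. By (3), the integrals $\int_0^1|\gamma_i'|^2\,dt$ are bounded by some $E$. By Cauchy–Schwarz,
$$\operatorname{dist}\big(\gamma_i(t),\gamma_i(t')\big)\le\sqrt{E\,|t-t'|}.$$
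By Arzelà–Ascoli, a subsequence converges uniformly. Its limit is a segment from $a$ to $b$.

Thus $Y=X$, and any two points of $X$ are joined by a segment. It follows that the open cone $C=D(X)$ is convex. It also follows that $D$ is injective: if $D(a)=D(b)$, a segment from $a$ to $b$ has constant image under $D$, so it is constant.

The cone $C$ contains no complete affine line. On such a line $e^s$ would be positive and concave, hence constant. Then (3) would force every segment in the line to be constant, which is absurd.

An open convex cone containing no line projects to a properly convex set $\Omega\subset\mathbb{RP}^n$. Since $D$ takes the lines $\{p\}\times\mathbb R$ onto the rays of $C$, it induces an equivariant projective isomorphism $\widetilde M\to\Omega$. So $M=\Omega/\Gamma$, where $\Gamma$ is the image of $\rho(\pi_1M)$ in $PGL(n+1,\mathbb R)$. ∎

If $M$ admits a negatively curved metric, then $\pi_1M$ is Gromov-hyperbolic, and $\Omega$ is strictly convex by Benoist's theorem. **This completes the proof of Kapovich's theorem.**

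## 5. Strict convexity without a curvature assumption

We show that triangles in $\Omega$ satisfy a linear isoperimetric inequality, and that a segment in $\partial\Omega$ would violate it. This follows Gromov's principle that linear isoperimetric inequalities detect hyperbolicity. For a related use of triangle areas in Hilbert geometry, see [CVV].

Work in an affine chart in which $\Omega=\widetilde M$ is bounded. The *Hilbert norm* of a vector $\xi\ne0$ at $z\in\Omega$ is
$$\|\xi\|_z=\frac1{t_+}+\frac1{t_-},\qquad\text{where } t_\pm>0 \text{ and } z\pm t_\pm\xi\in\partial\Omega .$$
It is classical that this norm is continuous and projectively invariant, and that straight segments minimize its length. Since $M$ is compact, the Hilbert norm and the piecewise hyperbolic norm agree up to a bounded factor.

For a nondegenerate straight triangle $\Delta\subset\Omega$, let $\operatorname{Per}(\Delta)$ be its Hilbert perimeter, and put
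$$\operatorname{Area}(\Delta)=\int_\Delta\frac{d\lambda(z)}{\lambda(U_z)} .$$
Here $\lambda$ is Lebesgue measure in the plane of $\Delta$, and $U_z$ is the unit ball of $\|\cdot\|_z$ in that plane.

**Lemma 5.** *There is a constant $K$ such that $\operatorname{Area}(\Delta)\le K(\operatorname{Per}(\Delta)+1)$ for every $\Delta$.*

*Proof.* Near $\Delta$, the lifted walls lie in finitely many hyperplanes, and the lifted axis lies in finitely many subspaces of codimension two. Area and perimeter depend continuously on the vertices, so we may assume that $\Delta$ is in general position with respect to these subspaces.

The walls then cut $\Delta$ along a finite graph with straight edges. Let $N$ be the number of its interior vertices. They lie on the axis and have valence $2k$. Let $B$ be the number of points where the graph meets $\partial\Delta$.

Every complementary face $f$ has all angles less than $\pi$, so it is a convex polygon, say with $n_f$ sides. Summing Euclidean angles and counting corners give, respectively,
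$$\sum_f(n_f-2)=2N+B+1,\qquad \sum_f n_f=2kN+2B+3 .$$
If a face misses $\partial\Delta$, its sides lie alternately over $W_0$ and $W_1$. So $n_f$ is even, and $n_f\ge4$. At most $B+1$ faces meet $\partial\Delta$, and they have $n_f\ge3$. Therefore
$$-(B+1)\le\sum_f(n_f-4)=-(2k-4)N-1 .$$
Since $k\ge3$, this gives $2N\le B$.

Each face is a totally geodesic polygon in one hyperbolic piece, so its hyperbolic area is less than $\pi(n_f-2)$. The piecewise hyperbolic area of $\Delta$ is thus at most $\pi(2B+1)$. By the comparison of norms, $\operatorname{Area}(\Delta)$ is at most a constant times $B+1$.

Finally, since $M$ is compact, there is $r>0$ such that every straight segment of Hilbert length at most $r$ lies in a chart. There a segment in general position crosses each of the $2k$ walls at most once. Hence $B\le2k(\operatorname{Per}(\Delta)/r+3)$. ∎

*Proof of the Theorem.* Suppose $\partial\Omega$ contains a segment. The line through it misses $\Omega$, and meets $\overline\Omega$ in a segment $[a,b]$. Pick $o\in\Omega$. On the plane through $a,b,o$, take affine coordinates $(x,y)$ with
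$$a=(0,0),\qquad b=(1,0),\qquad o=(0,1).$$
The slice $\Omega'$ of $\Omega$ by this plane lies in $\{y>0\}$. For small $\eta>0$, let $\Delta_\eta\subset\Omega'$ be the triangle with vertices $o$, $(0,\eta)$ and $(1-\eta,\eta)$.

The two sides of $\Delta_\eta$ through $o$ have Hilbert length $\log(1/\eta)+O(1)$. By the triangle inequality,
$$\operatorname{Per}(\Delta_\eta)\le4\log(1/\eta)+O(1). \tag{4}$$

For $0<y\le\frac12$, put
$$\varepsilon(y)=\sup\{-x' : (x',y')\in\Omega',\ y'\le2y\}>0 .$$
Since $\overline{\Omega'}\cap\{y=0\}=[a,b]$, we have $\varepsilon(y)\to0$ as $y\to0$.

Let $z=(x,y)$ lie in the rectangle $[0,\frac12]\times[\eta,\frac12]\subset\Delta_\eta$, and let $\xi=(\xi_1,\xi_2)\in U_z$. Both points $z\pm\xi$ lie in $\Omega'$. This gives first $|\xi_2|<y$, and then $|\xi_1|\le x+\varepsilon(y)$. Hence $\lambda(U_z)\le4y\,(x+\varepsilon(y))$. Integrating over the rectangle,
$$\operatorname{Area}(\Delta_\eta)\ge\int_\eta^{1/2}\log\Big(1+\frac1{2\varepsilon(y)}\Big)\frac{dy}{4y}.$$
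The logarithm tends to infinity as $y\to0$. So $\operatorname{Area}(\Delta_\eta)/\log(1/\eta)\to\infty$ as $\eta\to0$. Together with (4), this contradicts Lemma 5. Thus $\Omega$ is strictly convex. ∎
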